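\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}

\DeclareMathOperator{\Max}{Max}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\nz}{\bullet}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ud}{\overline{d}}

\title[The Golomb topology on large subspaces]{The Golomb topology on large subspaces of a number ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rigidity of the Golomb space of $\Z$ passes to its large subspaces, and we find how large they must be. If a subspace contains all but $O(t/(\log t)^\alpha)$ of the positive integers up to $t$, for some $\alpha>1/2$, then $x\mapsto\pm x$ are its only embeddings in the Golomb space of $\Z$ whose image meets every residue class. The analogous statement, with ring isomorphisms multiplied by units, holds for all rings of $\Sigma$-integers of number fields, and inside every connected finite union of coprime cosets. The exponent is optimal: for $\alpha=1/2$, any two such rings have homeomorphic subspaces of this size. Connectedness is also necessary, since all proper coprime cosets are homeomorphic to one homogeneous space.
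\end{abstract}

\maketitle

\section{Introduction}
A coset $a+I$ of a nonzero ideal of an integral domain $R$ is \emph{coprime} if $aR+I=R$. These cosets give a basis for a topology on $R^\nz:=R\setminus\{0\}$, and the resulting space $G(R)$ is known as the \emph{Golomb space} of $R$. The construction goes back to Brown \cite{brown} and Golomb \cite{golomb}, who worked with the subspace $\Z^+$ of $G(\Z)$. Its extension to domains was studied in \cite{knopf,clp}.

Building on the work of Banakh, Mioduszewski and Turek \cite{bmt} and of Clark, Lebowitz-Lockard and Pollack \cite{clp}, Spirito proved that $x\mapsto\pm x$ are the only self-homeomorphisms of $G(\Z)$, and that no other Dedekind domain inside $\overline{\Q}$ has the same Golomb space \cite[Theorems 7.7 and 7.8]{spirito}. He also asked whether a homeomorphism $G(R)\longrightarrow G(S)$, for Dedekind domains with infinitely many maximal ideals, must have the form $u\sigma$, with $\sigma$ a ring isomorphism and $u$ a unit. Banakh, Spirito and Turek then showed that $\Z^+$ is rigid \cite{bst}, and Spirito treated polynomial rings over several classes of fields of positive characteristic \cite{poly1,poly2}. Rigidity is also known for some coarser topologies on $\Z^+$ \cite{kirch,meng}. The arguments for $\Z$ and $\Z^+$ rest on very special points, namely the units and the powers of primes. It is therefore natural to keep the topology and shrink the space:

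\smallskip

\textbf{Problem.} How much of $G(R)$ can be discarded before homeomorphisms other than the maps $u\sigma$ appear?

\smallskip

We solve this problem, in terms of the number of discarded points, when $R$ and $S$ are rings of $\Sigma$-integers of number fields. Let $W$ be $G(R)$ or, more generally, any connected finite union of coprime cosets. Let $A\subseteq W$ omit $O(t/(\log t)^\alpha)$ of the totally positive elements of $W$ of size at most $t$. We prove that, if $\alpha>1/2$, then every embedding $A\longrightarrow G(S)$ whose image meets all residue classes is the restriction of a map $u\sigma$; it is enough that the image lies in an open set and meets all the residue classes inside it (Theorem \ref{teor:main}). The rigidity theorems of \cite{spirito} and \cite{bst} are the cases $A=G(\Z)$ and $A=\Z^+$, with the embedding onto $A$. In our theorem the embedding need not be surjective, and $A$ need not contain any unit or prime power.

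The exponent cannot be improved. If we may discard $t/(\log t)^{1/2+o(1)}$ elements, whatever the term $o(1)$ is, then the Golomb spaces of \emph{any} two such rings can be made homeomorphic, through a map not of the form $u\sigma$ (Theorem \ref{teor:sharp}). Nor can connectedness be dropped: a single proper coprime coset is homogeneous, and its homeomorphism type does not depend on the ring (Theorem \ref{teor:local}).

We proceed in the following order. Section \ref{sect:large} shows that a large subspace contains dilates of all finite configurations. In Section \ref{sect:primes} we recover almost all prime ideals $P$ and their $P$-adic topologies. For the whole space this was done in \cite{bmt,spirito,poly1} through intersections of closures of open sets; inside $W$ these intersections can be empty, and we use Baire category instead. Section \ref{sect:defects}, where the exponent $1/2$ appears, proves that our embeddings respect the relation $x_1x_4=x_2x_3$. The main theorem is deduced in Section \ref{sect:rigid}. Sections \ref{sect:sharp} and \ref{sect:local} contain the two constructions.

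\section{Large subspaces}\label{sect:large}
By a \emph{number ring} we mean the ring of $\Sigma$-integers of a number field, where $\Sigma$ is a finite set of places containing the archimedean ones. Except in Section \ref{sect:local}, $R$ and $S$ are number rings with quotient fields $K$ and $L$. Ideals are nonzero, a \emph{prime} is an element of $\Max(R)$, and ``almost all'' means ``all but finitely many''. We write $U(R)$ for the group of units, $V(I)$ or $V(x)$ for the set of primes containing $I$ or $x$, and $N(I):=|R/I|$. An element is \emph{totally positive} if it is nonzero and positive in every real embedding. The narrow ray class group of $R$ modulo $J$ is denoted by $\Cl_J(R)$. It is finite and each of its classes contains infinitely many primes, so every coprime coset contains a totally positive prime element. For this, and for the unit theorem and Chebotarev's theorem, see \cite{neukirch}.

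Normalize the absolute values of $K$ so that the product formula holds. The \emph{size} of $x\in R^\nz$ is
\[
\|x\|:=\max_{v\in\Sigma}|x|_v^{|\Sigma|},
\]
which for $R=\Z$ is just $|x|$. We have $\|x\|\geq N(xR)$ and $\|xy\|\leq\|x\|\|y\|$. If $E\subseteq R^\nz$, then $E(t)$ is the (finite) number of $x\in E$ with $\|x\|\leq t$. The upper Dirichlet density of $\Delta\subseteq\Max(R)$ is
\[
\ud(\Delta):=\limsup_{s\to1^+}\frac{\sum_{P\in\Delta}N(P)^{-s}}{-\log(s-1)}.
\]

We call $W\subseteq G(R)$ \emph{periodic} if it is a nonempty finite union of coprime cosets; $G(R)$ itself counts as the coset of the unit ideal. We denote by $I_0$ the intersection of the ideals of these cosets. Whether a nonzero element lies in $W$ depends only on its class modulo $I_0$.

\begin{defin}\label{def:large}
Let $W\subseteq G(R)$ be open and let $A\subseteq W$. Let $E$ be the set of totally positive elements of $W\setminus A$.
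\begin{enumerate}[(a)]
\item $A$ is \emph{full in $W$} if it meets $x+J$ for every $x\in W$ and every ideal $J$.
\item $A$ is \emph{large in $W$} if $E(t)=O(t/(\log t)^\alpha)$ for some $\alpha>1/2$.
\end{enumerate}
\end{defin}

Fullness imposes no growth condition: a full set can be arbitrarily sparse.

\begin{lemma}\label{lemma:dilate}
Let $W$ be periodic, let $A$ and $E$ be as in Definition \ref{def:large}, and suppose that $E(t)=O(t(\log t)^{\delta-1})$ with $0<\delta<1$. Let $J$ be an ideal.
\begin{enumerate}[(a)]
\item\label{dilate:a} If $\ud(\Delta)>\delta$ and $Y$ is a finite set of totally positive elements of $W$, then there is a nonzero $m\in1+J$ with $V(m)\subseteq\Delta$ and $mY\subseteq A$.
\item\label{dilate:b} If $x_0\in W$ and $Y$ is a finite set of totally positive elements of $1+I_0$, then there is an $x\in A\cap(x_0+J)$ with $xY\subseteq A$. In particular, $A$ is full in $W$.
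\end{enumerate}
\end{lemma}
\begin{proof}
\ref{dilate:a} We may assume that $J\subseteq I_0$ and $\Delta\cap V(J)=\emptyset$. Call a function of $s$ \emph{small} if it is $O((s-1)^{-\delta})$ as $s\to1^+$. Let $\mathcal I$ be the monoid of ideals generated by $\Delta$. The sum
\[
\sum_{I\in\mathcal I}N(I)^{-s}\geq\exp\sum_{P\in\Delta}N(P)^{-s}
\]
is not small. The image of $\mathcal I$ in $\Cl_J(R)$ is a group, so every member of $\mathcal I$ is moved to the trivial class on multiplying it by one of finitely many members of $\mathcal I$. Hence the part of the sum coming from the trivial class is not small either.

Each ideal in this part has a totally positive generator $m\in1+J$. The totally positive units in $1+J$ have finite index in $U(R)$, so by the unit theorem we can choose $m$ with $\|m\|=O(N(mR))$. Thus $\sum\|m\|^{-s}$, taken over the chosen generators, is not small.

On the other hand, $\sum_{x\in E}\|x\|^{-s}$ is small by partial summation. Since $\|my\|\leq\|m\|\|y\|$, so is the sum of $\|m\|^{-s}$ over the $m$ such that $mY$ meets $E$. For some chosen generator, therefore, $mY\cap E=\emptyset$. As $mY$ consists of totally positive elements of $W$, it is contained in $A$.

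\ref{dilate:b} Take a totally positive $y\in x_0+JI_0$, apply \ref{dilate:a} to $\{y\}\cup yY$ with $\Delta=\Max(R)$, and put $x:=my$.
\end{proof}

\section{Prime ideals and the $P$-adic topology}\label{sect:primes}
In this section, $W\subseteq G(R)$ is periodic and connected, $W'\subseteq G(S)$ is open, $A$ and $B$ are full in $W$ and $W'$ respectively, and $h:A\longrightarrow B$ is a homeomorphism. We set $F_0:=V(I_0)$.

We start by enlarging the spaces; for a related use of completions, see \cite{lms}. Let $C_P$ be the group of units of the completion of $R$ at $P$. Add to it a point $0$, whose only neighborhood is the whole of $C_P\cup\{0\}$, and put
\[
C:=\prod_PC_P,\qquad X:=\prod_P(C_P\cup\{0\}).
\]
We identify $x\in R^\nz$ with the point of $X$ whose $P$-coordinate is $x$ if $x\notin P$ and $0$ otherwise. The \emph{box} of a coprime coset $a+\prod_{P\in F}P^{e_P}$, where all $e_P\geq1$, is the set of $\xi\in X$ with $\xi_P\equiv a\bmod P^{e_P}$ for $P\in F$; its \emph{support} is $F$. The boxes form a countable basis of $X$, and $G(R)$ is a subspace of $X$. The compact metrizable group $C$ is dense in $X$. For a set $T$ of primes, $\xi^T$ denotes the point obtained from $\xi$ by changing the coordinates in $T$ to $0$, and $\xi^P:=\xi^{\{P\}}$. The closure of $\{\xi\}$ consists of the points $\xi^T$.

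After subdividing them, we may suppose that the ideal of each coset defining $W$ is a product of primary components of $I_0$. We call their boxes the \emph{defining boxes}, and we let $\hW$ be their union. For $S$ we use the notation $C'_Q,C',X'$, and $\hW'$ is the union of the boxes of all coprime cosets contained in $W'$. By fullness and the Chinese remainder theorem,
\begin{equation}\label{eq:full}
\parbox{0.85\textwidth}{given $\xi\in\hW$ and finitely many boxes, some point of $A$ lies in exactly the same ones among them as $\xi$,}
\end{equation}
and likewise for $B$. Note that $\{\xi\mid\xi_P\neq0\}$ is a finite union of boxes.

For $\xi\in\hW$, let $\cN(\xi)$ be the filter on $A$ generated by the traces of the boxes containing $\xi$; for $\eta\in\hW'$, define the filter $\cN(\eta)$ on $B$ similarly. By \eqref{eq:full}, a box contains $\xi$ if and only if its trace is in $\cN(\xi)$. Hence the rule
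\[
\hh(\xi)=\eta\iff h(\cN(\xi))=\cN(\eta)
\]
extends $h$ to a bijection $\hh:D\longrightarrow D'$ between subsets of $\hW$ and $\hW'$. For a box $O'$ of $X'$, let $h^*O'$ be the union of the boxes $O\subseteq\hW$ with $h(O\cap A)\subseteq O'$. Then $\hh^{-1}(O')=D\cap h^*O'$. Thus $\hh$ is continuous and, by symmetry, a homeomorphism.

The first lemma is an adaptation of Lavrentiev's extension theorem \cite[Theorem 3.9]{kechris} to these non-Hausdorff spaces.

\begin{lemma}\label{lemma:extension}
For every finite set $T$ of primes, the set of $\xi\in C$ with $\xi^T\in\hW\setminus D$ is meagre in $C$.
\end{lemma}
\begin{proof}
Consider the following countably many subsets of $\hW$, all disjoint from $A$:
\begin{enumerate}[(i)]
\item $h^*O'\setminus(h^*O'_1\cup\dots\cup h^*O'_n)$, whenever a box $O'$ is the union of boxes $O'_1,\dots,O'_n$;
\item $O\setminus\bigcup h^*O'$, where $O\subseteq\hW$ is a box and the union is over the boxes $O'\subseteq\hW'$ with $O'\cap B\subseteq h(O\cap A)$.
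\end{enumerate}
Suppose that $\zeta\in\hW$ avoids all of them, and let $\mathcal F$ be the set of boxes $O'$ with $\zeta\in h^*O'$. It is closed under finite intersections and under passing to larger boxes. If $Q$ lies in the support of a member of $\mathcal F$, then by (i), for every $n$, exactly one class modulo $Q^n$ has its box in $\mathcal F$. These classes define an element $\eta_Q\in C'_Q$. Put $\eta_Q:=0$ for the other primes. Then $\mathcal F$ is the set of boxes containing $\eta$. By (ii), $\eta\in\hW'$ and the traces of these boxes generate $h(\cN(\zeta))$. So $\zeta\in D$.

Each set in (i) and (ii) has the form $\cU_1\setminus\cU_2$, with $\cU_1,\cU_2$ open in $\hW$ and $A\cap\cU_1\subseteq\cU_2$. It remains to see that the open set $\{\xi\in C\mid\xi^T\in\cU_1\cap\cU_2\}$ is dense in the open set $\{\xi\in C\mid\xi^T\in\cU_1\}$. Let $O\subseteq\cU_1$ be an arbitrarily small box around $\xi^T$. By \eqref{eq:full}, there is an $x\in A\cap O$ whose coordinates in $T$ vanish. Replace all the zero coordinates of $x$ by those of $\xi$. The resulting $\xi_1\in C$ lies in $O$ and agrees with $\xi$ on $T$, so it is arbitrarily close to $\xi$. Since $x\in\cU_2$ is in the closure of $\{\xi_1^T\}$, we have $\xi_1^T\in\cU_2$.
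\end{proof}

\begin{lemma}\label{lemma:generic}
There are comeagre subsets $\Omega\subseteq C\cap\hW$ and $\Omega'\subseteq C'\cap\hW'$ such that $\Omega\subseteq D$, $\hh(\Omega)=\Omega'$, and the following is true. For $\xi\in\Omega$ and $\eta:=\hh(\xi)$, there is a bijection
\[
\tau_\xi:\{P\mid\xi^P\in\hW\}\longrightarrow\{Q\mid\eta^Q\in\hW'\}
\]
such that $\xi^T\in D$ and $\hh(\xi^T)=\eta^{\tau_\xi(T)}$ whenever $T$ is finite and $\xi^T\in\hW$.
\end{lemma}
\begin{proof}
Call $\xi\in C\cap\hW$ \emph{generic} if every $\xi^T\in\hW$ with $T$ finite belongs to $D$, and similarly in $C'\cap\hW'$. Lemma \ref{lemma:extension} used only \eqref{eq:full}, so the generic points are comeagre on both sides. Since $C'$ is a countable intersection of dense open subsets of $X'$, the generic points of $\hW'$ contain a countable intersection of dense open sets $\cU_n\subseteq\hW'$. The union of the $h^*O'$ with $O'\subseteq\cU_n$ is open, and it is dense in $\hW$ because it contains $h^{-1}(\cU_n)$. Hence the set $\Omega$ of generic points with generic image is comeagre. By symmetry, so is $\Omega':=\hh(\Omega)$.

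Let $\xi\in\Omega$ and $\xi^T\in\hW$, with $T$ finite. As $\hh$ preserves the closures of points, $\hh(\xi^T)=\eta^{T'}$ for some set $T'$. For each finite $T''\subseteq T'$, the point $\eta^{T''}$ is in $\hW'$, hence in $D'$, and its preimage is $\xi^{T_1}$ for some $T_1\subseteq T$. Therefore $T'$ is finite. By symmetry, $T\mapsto T'$ is an order isomorphism from the finite sets $T$ with $\xi^T\in\hW$ to the finite sets $T'$ with $\eta^{T'}\in\hW'$. Both families are closed under taking subsets, so this isomorphism is induced by a bijection between their singletons.
\end{proof}

Connectedness will make $\tau_\xi$ essentially independent of $\xi$. Two points $\xi,\xi_1\in C$ are \emph{$P$-adjacent} if $\xi^P=\xi_1^P\in\hW$.

\begin{lemma}\label{lemma:ergodic}
Let $T$ be a set of primes disjoint from $F_0$, and let $\cU\subseteq C\cap\hW$ be open in $C$. Suppose that, for every $P\notin T$, each point of $\Omega$ that is $P$-adjacent to a point of $\cU\cap\Omega$ lies in $\cU$. Then the closure $\overline{\cU}$ of $\cU$ in $C\cap\hW$ contains every point of $C\cap\hW$ that agrees on $T$ with a point of $\cU$.
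\end{lemma}
\begin{proof}
Let $P\notin T$ and $g\in C_P\subseteq C$. Multiplication by $g$ is a self-homeomorphism of the open set $Y_P:=\{\xi\in C\mid\xi^P\in\hW\}$. The set $\cU\cap Y_P\cap\Omega\cap g^{-1}\Omega$ is dense in $\cU\cap Y_P$, and $g$ sends it into $\cU$. Thus $\overline{\cU}$ is closed under $P$-adjacency.

Let $\sim$ be the equivalence relation on $C\cap\hW$ generated by $P$-adjacency for $P\in F_0$. The group $H:=\{g\in C\mid g\equiv1\bmod I_0\}$ preserves each defining box, so it permutes the classes of $\sim$. Inside a defining box, the coordinates in $F_0$ outside the support can be changed freely by adjacencies; hence the classes meeting that box lie in one $H$-orbit. Two boxes that meet have a common point in $C$, so two distinct orbits would disconnect $W$. Therefore $H$ is transitive on the classes.

Let $P\in F_0$. If $P$ were in the support of every defining box, the classes modulo a high power of $P$ would disconnect $W$. So $Y_P\neq\emptyset$, and $H\cap C_P$ fixes some class. As $H$ is abelian and transitive, $H\cap C_P$ fixes every class. Now let $\xi,\xi_1\in C\cap\hW$ agree outside $F_0$. We have $\xi_1\sim g\xi$ for some $g\in H$, and necessarily $g_P=1$ for $P\notin F_0$. Hence $\xi_1\sim\xi$.

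For $P\notin F_0$, any two points of $C\cap\hW$ that differ only at $P$ are $P$-adjacent. Consequently, $\overline{\cU}$ contains every point of $C\cap\hW$ obtained from a point of $\cU$ by changing finitely many coordinates outside $T$. We conclude by taking limits.
\end{proof}

The next result is the counterpart, for subspaces, of the invariance of prime ideals and of the $P$-topology proved in \cite{spirito}.

\begin{prop}\label{prop:primes}
There is an injection $P\mapsto P'$ of $\Max(R)\setminus F_0$ into $\Max(S)$, with cofinite image, such that for every $P\notin F_0$:
\begin{enumerate}[(a)]
\item\label{primes:a} $h(A\cap P)=B\cap P'$;
\item\label{primes:b} $h:A\setminus P\longrightarrow B\setminus P'$ is continuous for the $P$-adic and the $P'$-adic topologies.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $P\notin F_0$, so that $\tau_\xi(P)$ is defined for all $\xi\in\Omega$. Let $\xi,\xi_1\in\Omega$ be $P_1$-adjacent. Then $\xi^T=\xi_1^T\in\hW$ both for $T=\{P_1\}$ and for $T=\{P,P_1\}$. Comparing the zero coordinates of the images, we get $\tau_\xi(P)=\tau_{\xi_1}(P)$.

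For each $Q$, the condition $\tau_\xi(P)\neq Q$ means that $\hh(\xi^P)_Q\neq0$, so it defines the trace on $\Omega$ of an open set $\cU_Q\subseteq C\cap\hW$. By Lemma \ref{lemma:ergodic} with $T=\emptyset$, each $\cU_Q$ is empty or dense. By Baire's theorem they are not all dense. Thus $\tau_\xi(P)$ has a constant value $P'$. The range of each $\tau_\xi$ is cofinite, and so $P\mapsto P'$ is injective with cofinite image.

\ref{primes:a} A point of $A$ lies in $P$ if and only if it is in the closure of $\{\xi^P\mid\xi\in\Omega\}$. Likewise, a point of $B$ lies in $P'$ if and only if it is in the closure of $\{\eta^{P'}\mid\eta\in\Omega'\}$. The homeomorphism $\hh$ sends the first set onto the second.

\ref{primes:b} Let $x\in A\setminus P$, let $O'$ be the box of $h(x)+(P')^n$, and put $\cU:=C\cap h^*O'$. If $\xi,\xi_1\in\Omega$ are $P_1$-adjacent and $P_1\neq P$, then $\hh(\xi)$ and $\hh(\xi_1)$ have the same $P'$-coordinate, namely that of $\hh(\xi^{P_1})$. So Lemma \ref{lemma:ergodic} applies to $\cU$ with $T=\{P\}$. Since $h^*O'$ contains a box around $x$, there is an $e\geq1$ such that $\overline{\cU}$ contains all $\xi\in C\cap\hW$ with $\xi_P\equiv x\bmod P^e$.

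Let $z\in A\cap(x+P^e)$, and let $O''$ be the box of $h(z)+(P')^n$. The open set $h^*O''$ contains $z$, hence one of these $\xi$, and so it meets $h^*O'$. The intersection contains a point of $A$, whose image is in $O'\cap O''$. Therefore $h(z)\equiv h(x)\bmod(P')^n$.
\end{proof}

\section{Multiplicative defects}\label{sect:defects}
We keep the setting of Section \ref{sect:primes} and assume in addition that $A$ is large in $W$. Thus Lemma \ref{lemma:dilate} holds for some fixed $\delta<1/2$. A \emph{defect} of $h$ is an element of $L$ of the form
\[
\rho=\frac{h(x_1)h(x_4)}{h(x_2)h(x_3)},\qquad x_1,\dots,x_4\in A,\quad x_1x_4=x_2x_3.
\]
Our aim is to show that every defect is $1$. The idea is to copy a given defect on $\binom k2$ faces of a $k$-dimensional multiplicative cube, which is built from only $k+1$ primes.

Fix a finite set $T_0\subseteq\Max(S)$ that generates the class group of $S$ and includes the primes containing $2$ and the primes not of the form $P'$.

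\begin{lemma}\label{lemma:cube}
Let $\rho$ be the defect given by $x_1,\dots,x_4$, and let $k\geq3$. Let $Q_{ij}$, for $1\leq i<j\leq k$, be distinct primes of $S$ outside $T_0$ that contain none of $h(x_1),\dots,h(x_4)$. There is a set $T\supseteq T_0$ of at most $|T_0|+k+1$ primes, none of them a $Q_{ij}$, with the following property. For every $\Delta\subseteq\Max(R)\setminus F_0$ with $\ud(\Delta)>\delta$, there are defects $\rho_{ij}$ such that:
\begin{enumerate}[(a)]
\item\label{cube:a} $\rho_{ij}\equiv\rho\bmod Q_{ij}$, and $\rho_{ij}\equiv1\bmod Q_{ab}$ for $(a,b)\neq(i,j)$;
\item\label{cube:b} $\rho_{ij}$ is a unit at every prime of $S$ outside $T\cup\{P'\mid P\in\Delta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Q_{ij}=P_{ij}'$. By Proposition \ref{prop:primes}, no $x_\nu$ lies in a $P_{ij}$, and there is an $e\geq1$ such that, for $z\in A$ and all $i,j,\nu$,
\begin{equation}\label{eq:cont}
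z\equiv x_\nu\bmod P_{ij}^e\quad\Longrightarrow\quad h(z)\equiv h(x_\nu)\bmod Q_{ij}.
\end{equation}
Let $w\in W$ be coprime to $I_0$. Choose totally positive prime elements $q_0,\dots,q_k$ of $R$ as follows. Modulo $I_0$, we ask that $q_0\equiv w$ and $q_n\equiv1$ for $n\geq1$. Modulo each $P_{ij}^e$, we ask that
\[
q_0\equiv x_1,\qquad q_i\equiv x_2/x_1,\qquad q_j\equiv x_3/x_1,\qquad q_n\equiv1\quad(n\neq0,i,j).
\]
Put $T:=T_0\cup\{(q_nR)'\mid0\leq n\leq k\}$.

Given $\Delta$, Lemma \ref{lemma:dilate}\ref{dilate:a} provides an $m\equiv1\bmod\prod P_{ij}^e$, with $V(m)\subseteq\Delta$, such that all the elements
\[
z:=mq_0,\qquad z_i:=mq_0q_i,\qquad z_{ij}:=mq_0q_iq_j
\]
belong to $A$. Then $\rho_{ij}:=h(z)h(z_{ij})/(h(z_i)h(z_j))$ is a defect, and \ref{cube:b} follows from Proposition \ref{prop:primes}\ref{primes:a}. Modulo $P_{ij}^e$, the quadruple $(z,z_i,z_j,z_{ij})$ is congruent to $(x_1,x_2,x_3,x_4)$. Modulo any other $P_{ab}^e$, one of $q_i,q_j$ is congruent to $1$, so the quadruple is congruent to $(x_1,x_1,x_\nu,x_\nu)$ or $(x_1,x_\nu,x_1,x_\nu)$ for some $\nu$. Now \ref{cube:a} follows from \eqref{eq:cont}.
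\end{proof}

We denote by $\zeta_n$ a primitive $n$-th root of unity.

\begin{prop}\label{prop:powers}
If $n$ is a power of $2$, then every defect is an $n$-th power in $L(\zeta_n)$.
\end{prop}
\begin{proof}
The case $n=1$ is trivial. Assume the statement for $n$. The primes outside $T_0$ are unramified in $L(\zeta_n)$, so
\begin{equation}\label{eq:val}
n\mid v_Q(\rho')\quad\text{for every defect $\rho'$ and every $Q\in\Max(S)\setminus T_0$.}
\end{equation}
Suppose that a defect $\rho$ is not a $2n$-th power in $L(\zeta_{2n})$. By Chebotarev's theorem, infinitely many primes $Q$ of $S$ split completely in $L(\zeta_{2n})$ but not in $L(\zeta_{2n},\rho^{1/2n})$. For almost all of them, $2n$ divides $N(Q)-1$ and, by Hensel's lemma, $\rho$ is not a $2n$-th power modulo $Q$. Choose $\binom k2$ such primes $Q_{ij}$ as in Lemma \ref{lemma:cube}. Let $J$ be their product and let $T$ be the set given by that lemma.

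Let $S_T$ be the number ring obtained from $S$ by inverting the primes in $T$. It is a principal ideal domain, and $U(S_T)$ is generated by $k+c$ elements, where $c$ depends only on $S$ and $T_0$. For $Q\notin T\cup V(J)$, let $\pi_Q$ be a generator of $QS_T$. Put $d:=\binom k2-k-c$. Since $\delta<1/2$, we can take $k$ so large that $d\geq1$ and
\begin{equation}\label{eq:half}
\frac{2^{d-1}-1}{2^d-1}>\delta.
\end{equation}

The characters of $U(S/J)=\prod U(S/Q_{ij})$ of order dividing $2n$ form a free $\Z/2n\Z$-module of rank $\binom k2$. Those trivial on the image of $U(S_T)$ are the solutions of $k+c$ linear equations. Lifting the equations to $\Z$, where the solutions form a direct summand of rank at least $d$, we find among these characters a free direct summand $\Psi$ of rank $d$. Hence $\{\psi^n\mid\psi\in\Psi\}$ is an $\F_2$-vector space of dimension $d$.

For a nontrivial $\chi$ in this space, let $\Delta_\chi$ be the set of $P\notin F_0$ such that $P'\notin T\cup V(J)$ and $\chi(\pi_{P'})=1$. Almost every prime of $R$ belongs to at least $2^{d-1}-1$ of these $2^d-1$ sets. By \eqref{eq:half}, there is a nontrivial $\chi=\psi^n$, with $\psi\in\Psi$, such that $\ud(\Delta_\chi)>\delta$.

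Let $\rho_{ij}$ be the defects given by Lemma \ref{lemma:cube} for $\Delta_\chi$. By part \ref{cube:b} of that lemma and by \eqref{eq:val}, each $\rho_{ij}$ is the product of a unit of $S_T$ and of integer powers of elements $\pi_{P'}^n$ with $P\in\Delta_\chi$. Thus $\psi(\rho_{ij})=1$. By part \ref{cube:a}, $\psi(\rho_{ij})=\psi_{ij}(\rho)$, where $\psi_{ij}$ is the component of $\psi$ at $Q_{ij}$. Since $\psi^n\neq1$, some $\psi_{ij}$ has order exactly $2n$, and its kernel consists of the $2n$-th powers. So $\rho$ is a $2n$-th power modulo $Q_{ij}$, against the choice of this prime.
\end{proof}

\begin{prop}\label{prop:mult}
If $x_1,\dots,x_4\in A$ and $x_1x_4=x_2x_3$, then $h(x_1)h(x_4)=h(x_2)h(x_3)$.
\end{prop}
\begin{proof}
We first show that every defect $\rho$ is a root of unity, by an argument familiar from the theory of abelian binomials \cite{schinzel}. The $2$-adic cyclotomic character of $L$ has open image. Hence there is an odd integer $a>1$ such that, for every power $n$ of $2$, there is an $L$-automorphism $g$ of $L(\zeta_n)$ with $g\zeta_n=\zeta_n^a$. By Proposition \ref{prop:powers}, $\rho=\gamma^n$ with $\gamma\in L(\zeta_n)$. If $g_1$ is any $L$-automorphism of $L(\zeta_n)$, then $g_1\gamma=\zeta\gamma$ with $\zeta^n=1$, and $g_1(g\gamma)=g(\zeta\gamma)=\zeta^ag\gamma$. So $\gamma^a/g\gamma$ lies in $L$, and its $n$-th power is $\rho^{a-1}$. As this holds for all powers $n$ of $2$, the element $\rho^{a-1}$ is an algebraic unit and then, by the unit theorem, a root of unity.

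Now apply Lemma \ref{lemma:cube} with $k=3$ and $\Delta=\Max(R)\setminus F_0$, choosing the $Q_{ij}$ so that the roots of unity of $L$ are distinct modulo each of them. The defect $\rho_{12}$ is a root of unity congruent to $1$ modulo $Q_{13}$, so $\rho_{12}=1$. Then $\rho\equiv1\bmod Q_{12}$, and $\rho=1$.
\end{proof}

\section{The rigidity theorem}\label{sect:rigid}
To pass from the multiplicative to the additive structure, we use the solution of the support problem by Corrales-Rodrig\'a\~nez and Schoof.

\begin{teor}\label{teor:support}
\cite{cs} Let $L$ be a number field and $x,y\in L^\times$. Suppose that, for almost all prime ideals $Q$ of the ring of integers of $L$ and all $n\geq1$, the congruence $x^n\equiv1\bmod Q$ implies $y^n\equiv1\bmod Q$. Then $y=x^e$ for some $e\in\Z$.
\end{teor}

The following step is close in spirit to Hoshi's theorem on isomorphisms of multiplicative groups that preserve principal units \cite{hoshi}.

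\begin{prop}\label{prop:field}
In the setting of Section \ref{sect:defects}, there are a field isomorphism $\sigma:K\longrightarrow L$ and a $u\in L^\times$ such that $h(x)=u\sigma(x)$ for all $x\in A$.
\end{prop}
\begin{proof}
Let $\Lambda$ be the monoid of the positive rational integers in $1+I_0$. For $g\in\Lambda$, Lemma \ref{lemma:dilate}\ref{dilate:b} gives an $x\in A$ with $gx\in A$, and by Proposition \ref{prop:mult} the quotient $\theta(g):=h(gx)/h(x)$ does not depend on $x$. Taking $x$ with $x,g_1x,g_1g_2x\in A$, we see that $\theta$ is multiplicative. Since $h$ is injective, $\theta(g)$ is not a root of unity when $g>1$.

Let $P\notin F_0$ and $x,y\in A\setminus P$. For any sequence $g_n\in\Lambda$,
\begin{equation}\label{eq:limit}
g_n\to y/x\ \text{ $P$-adically}\quad\Longrightarrow\quad\theta(g_n)\to h(y)/h(x)\ \text{ $P'$-adically}.
\end{equation}
Indeed, we can choose $x_n\in A\cap(x+P^n)$ with $g_nx_n\in A$ and apply Proposition \ref{prop:primes}\ref{primes:b}.

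Let $p$ be the rational prime in $P$, and let $g\in\Lambda$ satisfy $g>1$ and $g\equiv1\bmod p$. By \eqref{eq:limit} with $x=y$, we have $\theta(g)^{p^n}\to1$ $P'$-adically. If $p\notin P'$, raising a principal unit to the $p$-th power would not change its distance from $1$, and $\theta(g)$ would be a root of unity. So $p\in P'$. As the $p$-th power map is injective on $S/P'$, it follows that $\theta(g)\equiv1\bmod P'$.

Applying this to the powers of an arbitrary $g\in\Lambda\setminus\{1\}$, we see that $g$ and $\theta(g)$ satisfy the hypothesis of Theorem \ref{teor:support}. Thus $\theta(g)=g^{e(g)}$ with $e(g)\in\Z$. If $g_1$ and $g_2$ are coprime, then $e(g_1)=e(g_1g_2)=e(g_2)$. Any two elements of $\Lambda\setminus\{1\}$ are both coprime to a third one, so $e(g)$ is a constant $e$. To find its sign, choose $P\notin F_0$ containing some $g\in\Lambda$, and $x\in A\setminus P$ with $gx\in A$. Then $g\in P'$, $h(x)\notin P'$ and $g^eh(x)\in P'$, whence $e>0$.

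Let now $p\equiv1\bmod e$ be a large prime that splits completely in $K$ and in $L$, and let $P$ be a prime of $R$ above it. The primes $P$ and $P'$ give embeddings $\iota:K\longrightarrow\Q_p$ and $\iota':L\longrightarrow\Q_p$. Since $\Lambda$ is dense in $\Z_p$, \eqref{eq:limit} yields
\begin{equation}\label{eq:local}
\iota'\bigl(h(y)/h(x)\bigr)=\iota(y/x)^e\qquad(x,y\in A\setminus P).
\end{equation}
Because $W'$ contains a coprime coset and $B$ is full in $W'$, the set $B$ meets every class modulo $P'$ when $p$ is large. So every element of $\F_p^\times$ is an $e$-th power, and $e=1$.

A set that is full in a nonempty open subset of $G(R)$ maps onto $R/\ell R$ for all large primes $\ell$, and hence it spans $K$ over $\Q$. In particular, $A\setminus P$ spans $K$ and, similarly, $B\setminus P'$ spans $L$. Fixing $x$ in \eqref{eq:local}, we obtain $\iota(K)=\iota'(L)$. Thus $h=u\sigma$ on $A\setminus P$, where $\sigma:=(\iota')^{-1}\iota$ and $u\in L^\times$.

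For a second prime $P_1$ of the same kind we get $h=u_1\sigma_1$ on $A\setminus P_1$. The $\Q$-linear maps $u\sigma$ and $u_1\sigma_1$ agree on the spanning set $A\setminus(P\cup P_1)$, so they are equal. Each element of $A$ lies outside some such $P_1$, and the proof is complete.
\end{proof}

\begin{teor}\label{teor:main}
Let $R,S$ be number rings, let $W\subseteq G(R)$ be a connected finite union of coprime cosets, and let $A$ be large in $W$. Let $h:A\longrightarrow G(S)$ be a topological embedding whose image is full in some open subset of $G(S)$. Then there are a ring isomorphism $\sigma:R\longrightarrow S$ and a unit $u\in U(S)$ such that $h(x)=u\sigma(x)$ for all $x\in A$.
\end{teor}
\begin{proof}
By Lemma \ref{lemma:dilate}, $A$ is full in $W$. By Proposition \ref{prop:field}, we can identify $K$ with $L$ so that $h(x)=ux$. We regard the primes of $R$ and of $S$ as places of $K$, and we must show that $R=S$ and $u\in U(S)$.

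Let $v$ be a prime of $S$. By the fullness of $h(A)$, there is an $x\in A$ with $|ux|_v=1$. By the continuity of $h$, there is a coprime coset $x+J\subseteq W$ such that $|uz|_v=1$ for all $z\in A\cap(x+J)$. If $v$ were not a prime of $R$, there would be a totally positive unit $\varepsilon\in1+JI_0$ of $R$ with $|\varepsilon|_v\neq1$. Lemma \ref{lemma:dilate}\ref{dilate:b} would give a $z$ with both $z$ and $\varepsilon z$ in $A\cap(x+J)$, which is absurd. So $v$ is a prime of $R$. Then $A\cap(x+J)$ contains a $z$ with $|z|_v=1$, and $|u|_v=1$. We conclude that $R\subseteq S$ and $u\in U(S)$.

Suppose that a prime $P$ of $R$ is not a prime of $S$. Take $x\in A\setminus P$ and $e>v_P(I_0)$. By the continuity of $h^{-1}$, there is an ideal $J'$ of $S$ with $A\cap(x+J')\subseteq x+P^e$. The ideal $J:=J'\cap R$ is coprime to $P$, so $x+JI_0$ contains elements of $W$ outside $x+P^e$. By fullness it contains elements of $A$ outside $x+P^e$, a contradiction. Hence $R=S$.
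\end{proof}

The space $G(R)$ is connected \cite[Theorem 8]{clp}, and its large subspaces are full. This gives the following case.

\begin{cor}
Let $A$ be large in $G(R)$ and $B$ be large in $G(S)$. Every homeomorphism $A\longrightarrow B$ is the restriction of a ring isomorphism multiplied by a unit. In particular, if $R=S=\Z$, it is the identity or the map $x\mapsto-x$.
\end{cor}

For instance, the positive integers with at least $k$ distinct prime factors are large in $G(\Z)$. They form a rigid space, and different values of $k$ give nonhomeomorphic spaces.

The set $W$ in Theorem \ref{teor:main} can have arbitrarily small density, because the union of two coprime cosets $a+I$ and $b+J$ with $I+J=R$ is connected. To see this, we argue as for the $P$-topology in \cite{spirito}. Let $Z$ be clopen in $a+I$ and let $x\in Z$, say $x+I^nJ_1\subseteq Z$ with $J_1$ coprime to $I$. Suppose that some $y\in x+I^n$ has a neighborhood $y+I^mJ_2$ disjoint from $Z$, with $m\geq n$ and $J_2$ coprime to $I$. Then a nonzero element of $(y+I^m)\cap J_1J_2$ lies in the closure of both cosets, which is impossible. So $x+I^n\subseteq Z$. It follows that a nonempty clopen subset of $(a+I)\cup(b+J)$ contains a coset of a power of $I$ and a coset of a power of $J$, and any two such subsets meet.

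Some hypothesis on the image of $h$ is needed, since the inclusion $\Z\subseteq\Z[i]$ is an embedding of Golomb spaces. We do not know whether the theorem holds for every connected open set $W$.

\section{The exponent $1/2$}\label{sect:sharp}
The proof of Proposition \ref{prop:powers} used quadratic characters whose kernels pull back to sets of primes of density almost $1/2$. We now show that this is the true obstruction. Call $\Delta\subseteq\Max(R)$ \emph{light} if, for some $\beta$ with $0<\beta<1/2$,
\begin{equation}\label{eq:light}
\sum_{P\in\Delta,\ N(P)\leq t}\frac1{N(P)}\leq\beta\log\log t+O(1).
\end{equation}

\begin{lemma}\label{lemma:count}
If \eqref{eq:light} holds and $E:=\{x\in R^\nz\mid V(x)\subseteq\Delta\}$, then $E(t)=O(t(\log t)^{\beta-1})$.
\end{lemma}
\begin{proof}
Let $a(n)$ be the number of ideals $I$ with $N(I)=n$ and $V(I)\subseteq\Delta$. This function is multiplicative and $0\leq a(p^\nu)\leq(\nu+1)^{[K:\Q]}$. For such a function, \cite[Theorem 01]{ht} gives the first of the inequalities
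\[
\sum_{n\leq t}a(n)\ll\frac t{\log t}\sum_{n\leq t}\frac{a(n)}n\leq\frac t{\log t}\prod_{\substack{P\in\Delta\\N(P)\leq t}}\Bigl(1-\frac1{N(P)}\Bigr)^{-1}\ll t(\log t)^{\beta-1}.
\]
By the unit theorem, an ideal of norm $n\leq t$ has $O((1+\log(t/n))^{|\Sigma|-1})$, hence $O(\sqrt{t/n})$, generators of size at most $t$. An ideal of larger norm has none. Partial summation finishes the proof.
\end{proof}

\begin{lemma}\label{lemma:bijection}
There is a bijection $\tau:\Max(R)\longrightarrow\Max(S)$ that does not preserve norms and has the following property. For every ideal $J$ of $S$ and every proper subgroup $H$ of $\Cl_J(S)$, the set of $P$ such that the class of $\tau(P)$ lies in $H$ is light; and the same holds for $\tau^{-1}$, with $R$ and $S$ exchanged.
\end{lemma}
\begin{proof}
Let $\mathcal G:=\varprojlim_J\Cl_J(S)$, and let $\chi_1,\chi_2,\dots$ be its continuous characters of order $2$. Let $\mu$ be the probability measure with density $1-\sum_i4^{-i}\chi_i$ with respect to Haar measure. Then $\mu(\ker\chi_i)=(1-4^{-i})/2$, while an open subgroup of index at least $3$ has measure at most $4/9$. There are countably many open subgroups. By the strong law of large numbers, there is thus a sequence $g_n\in\mathcal G$ such that, for each proper open subgroup, the indices $n$ for which $g_n$ belongs to it have natural density less than $1/2$. Choose a similar sequence for $R$.

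List the primes $P_1,P_2,\dots$ of $R$ and $Q_1,Q_2,\dots$ of $S$ by nondecreasing norm. At step $n$, if $P_n$ is still unmatched, match it with an unmatched prime of $S$ that has norm greater than $2^nN(P_n)$ and the same class as $g_n$ in $\Cl_{n!S}(S)$. Then treat $Q_n$ in the symmetric way. This defines a bijection $\tau$ with $N(\tau(P_1))>N(P_1)$.

The primes $P_n$ matched before their own step have a convergent sum of reciprocal norms. For the others, as soon as $n!\in J$, the class of $\tau(P_n)$ in $\Cl_J(S)$ is that of $g_n$. Since $N(P_n)\sim n\log n$ by the prime ideal theorem, \eqref{eq:light} follows by partial summation. The argument for $\tau^{-1}$ is the same.
\end{proof}

The two remaining constructions use the back-and-forth method, and we record their finite stages as follows. A \emph{cell} at $P$ is a nonempty subset of $R\setminus P$ that is clopen in the $P$-adic topology. Every cell can be split into any finite number of cells. A \emph{table} consists of a bijection $P\mapsto Q$ between finite sets of primes of $R$ and $S$ and, for each of its pairs $(P,Q)$, a bijection between finite partitions of $R\setminus P$ and $S\setminus Q$ into cells. A pair $(x,y)$ \emph{obeys} the table if, for each $(P,Q)$ in it, either $x\in P$ and $y\in Q$, or $x$ and $y$ lie in corresponding cells. We \emph{refine} a table by adding pairs of primes and by splitting corresponding cells into equally many cells, matched with each other.

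\begin{teor}\label{teor:sharp}
Let $R,S$ be any two number rings, and let $f$ be any function of the form $f(t)=t/(\log t)^{1/2+o(1)}$. There are full subspaces $A\subseteq G(R)$ and $B\subseteq G(S)$, each omitting $O(f(t))$ elements of size at most $t$, and a homeomorphism $h:A\longrightarrow B$ that is not the restriction of a ring isomorphism multiplied by a unit.
\end{teor}
\begin{proof}
Take $\tau$ from Lemma \ref{lemma:bijection}. For $j\geq1$, let $F_j$ consist of the first $j$ primes of $R$, and put $\Gamma_j:=\prod_{Q\in\tau(F_j)}C'_Q$. This group is the product of a finite group and finitely many groups $\Z_p$, so it has finitely many maximal open subgroups. Hence there is an ideal $J_j$ of $S$, with $V(J_j)=\tau(F_j)$, such that no proper closed subgroup of $\Gamma_j$ maps onto $U(S/J_j)$.

Call $x\in R^\nz$ \emph{$j$-good} if the primes in $\tau(V(x)\setminus F_j)$ generate $\Cl_{J_j}(S)$, and \emph{$j$-bad} otherwise. Let $x$ be $j$-good. The monoid of the $m\in S^\nz$ with $V(m)\subseteq\tau(V(x)\setminus F_j)$ maps onto $U(S/J_j)$. Its closure in $\Gamma_j$ is a subgroup, so the monoid is dense, and it has infinitely many points in each nonempty open subset of $\Gamma_j$. Multiplying it by a fixed $y_0$ with $V(y_0)=\tau(V(x))$, we obtain:
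\begin{equation}\label{eq:good}
\parbox{0.85\textwidth}{if $x$ is $j$-good, then for every table based on $\tau|_{F_j}$ there are infinitely many $y$ such that $V(y)=\tau(V(x))$ and $(x,y)$ obeys the table.}
\end{equation}
Goodness in $S$ is defined symmetrically and has the symmetric property.

Let $E_j$ be the set of $j$-bad elements of $R^\nz$. For $x\in E_j$, the set $V(x)$ is contained in one of finitely many light sets. So $E_j(t)=o(f(t))$ by Lemma \ref{lemma:count}. Put $t_1:=0$ and, for $j\geq2$, choose $t_j$ such that $E_j(t)\leq2^{-j}f(t)$ for $t\geq t_j$. The set
\[
A_0:=R^\nz\setminus\bigcup_{j\geq1}\{x\in E_j\mid\|x\|>t_j\}
\]
omits $O(f(t))$ elements of size at most $t$. It has no $1$-bad elements and, for each $j$, finitely many $j$-bad ones. Define $B_0\subseteq S^\nz$ likewise, and enumerate both sets.

We build increasing finite partial bijections $h_j$ from $R^\nz$ to $S^\nz$, and successively finer tables $\cT_j$ based on $\tau|_{F_j}$, such that:
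\begin{enumerate}[(i)]
\item each pair $(x,h_j(x))$ obeys $\cT_j$, and $V(h_j(x))=\tau(V(x))$;
\item the domain and the range of $h_j$ contain all the $j$-bad elements of $A_0$ and of $B_0$, respectively.
\end{enumerate}
We start with the empty map and the trivial partitions. Given $h_j$ and $\cT_j$, consider in turn the $(j+1)$-bad elements of $A_0$ and the $j$-th element of $A_0$. Those not yet in the domain are $j$-good, so by \eqref{eq:good} they can be given unused images in $S^\nz$ satisfying (i). Do the same for $B_0$, and call the resulting map $h_{j+1}$.

To obtain $\cT_{j+1}$, add the new pair of primes with the trivial partitions. Then, for each $P\in F_{j+1}$, split all cells at $P$ and at $\tau(P)$ so that every new cell lies in one class modulo $P^j$, respectively $\tau(P)^j$, and contains at most one point of the domain, respectively the range, of $h_{j+1}$. Split further so that corresponding old cells have equally many parts. By (i), the parts can be matched in such a way that all pairs of $h_{j+1}$ obey the new table.

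The union of the $h_j$ is a bijection $h:A\longrightarrow B$ with $A\supseteq A_0$ and $B\supseteq B_0$, and its pairs obey every $\cT_j$. For each $P$, it therefore restricts to a homeomorphism $A\setminus P\longrightarrow B\setminus\tau(P)$ for the adic topologies. The $P$-adically open subsets of the sets $R\setminus P$ generate the Golomb topology, so $h$ is a homeomorphism.

By Lemma \ref{lemma:dilate} with $\delta=3/4$, both $A$ and $B$ are full. If $h=u\sigma$, then $B\cap\tau(P)=B\cap\sigma(P)$, and fullness gives $\tau(P)=\sigma(P)$ for all $P$. This is impossible, since $\tau$ does not preserve norms.
\end{proof}

\section{Homogeneity of cosets}\label{sect:local}
Finally, we show that Theorem \ref{teor:main} fails for a single proper coset, even when no point is discarded.

\begin{teor}\label{teor:local}
Let $R,S$ be countable Dedekind domains with infinitely many maximal ideals. Let $a+I\subseteq G(R)$ and $b+J\subseteq G(S)$ be coprime cosets with $I\neq R$ and $J\neq S$. Then there is a homeomorphism $a+I\longrightarrow b+J$ sending $a$ to $b$. In particular, $a+I$ is homogeneous, and any two points of $G(R)$ and $G(S)$ have homeomorphic neighborhoods.
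\end{teor}
\begin{proof}
A \emph{piece} of $a+I$ is a nonempty subset that is clopen in the $I$-adic topology, and similarly for $b+J$. Pieces are infinite, and they are open in the Golomb topology. A \emph{task} is a triple $(Y,Z,\cT)$ formed by a piece of $a+I$, a piece of $b+J$ and a table that uses no prime of $V(I)$ or $V(J)$. By the Chinese remainder theorem, each $x\in Y$ occurs in a pair $(x,y)\in Y\times Z$ obeying $\cT$, and so does each $y\in Z$.

Given a task and such a pair $(x,y)$, we define a sequence of subtasks. The table matches its primes not containing $x$ with its primes not containing $y$. Extend this to a bijection $P_i\mapsto Q_i$ ($i\geq1$) between the countably infinite sets $\Max(R)\setminus V(xI)$ and $\Max(S)\setminus V(yJ)$. Choose successive refinements $\cT=\cT_0,\cT_1,\dots$, all obeyed by $(x,y)$, such that for $i\leq n$ the table $\cT_n$ matches $P_i$ with $Q_i$, and its cells containing $x$ and $y$ at these primes lie in $x+P_i^n$ and $y+Q_i^n$. This only requires adding the pairs $(P_i,Q_i)$ and repeatedly splitting in two the cells of $x$ and $y$. Choose also strictly decreasing sequences of pieces $Y=Y_0\supsetneq Y_1\supsetneq\cdots$ and $Z=Z_0\supsetneq Z_1\supsetneq\cdots$ that form an $I$-adic basis at $x$ and a $J$-adic basis at $y$. The subtasks are
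\[
(Y_n\setminus Y_{n+1},\ Z_n\setminus Z_{n+1},\ \cT_n),\qquad n\geq0.
\]
Their pieces partition $Y\setminus\{x\}$ and $Z\setminus\{y\}$.

Enumerate the two cosets. Start from the task formed by $a+I$, $b+J$ and the empty table, with the pair $(a,b)$, and iterate the construction. In a task of odd depth, choose a pair in which $x$ is the first element of $Y$. In a task of positive even depth, choose one in which $y$ is the first element of $Z$. An element that is never chosen would belong to the pieces along an infinite branch, and infinitely many elements would precede it. So every element is chosen, necessarily once, and the chosen pairs form a bijection $h:a+I\longrightarrow b+J$ with $h(a)=b$.

Consider the task in which a pair $(x,y)$ was chosen. By construction, $h(Y_n)=Z_n$, and $(z,h(z))$ obeys $\cT_n$ for every $z\in Y_n$. Let $\cU_n$ be the set of $z\in Y_n$ that lie in the same cells of $\cT_n$ as $x$ at $P_1,\dots,P_n$, and define $\cU_n'\subseteq Z_n$ in the same way from $y$. Then $h(\cU_n)=\cU'_n$. The sets $\cU_n$ and $\cU'_n$ form bases of neighborhoods of $x$ and $y$ in the Golomb topology. Hence $h$ is continuous at $x$ and $h^{-1}$ is continuous at $y$, and $h$ is a homeomorphism.
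\end{proof}

\end{document}
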